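\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tm}{t_{\max}}
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of #1.} }
\newcommand{\halmos}{\hfill$\Box$}

\title{The sharp trace complexity of network inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
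A cascade records the times at which an epidemic with independent exponential delays reaches the nodes of an unobserved graph. We prove that the number of cascades needed to recover a connected graph with $n$ nodes and degrees at most $\Delta$ is of order exactly $\Delta^2\log n/\log\Delta$, for all $3\le\Delta\le n-1$. The upper bounds known before were $O(\Delta^9\log^2\Delta\,\log n)$ and $O(n\Delta\log n)$. Without connectivity the order is $n\Delta\log n/\log\Delta$; in particular, it is $n^2$ for the class of all graphs. We also give a polynomial-time estimator which uses $O(\Delta^2\log n)$ cascades. It extends to directed networks with unknown rates and to power-law delays, and it needs no incoherence condition. Its use of short time lags parallels the left-endpoint analysis of noisy max-linear models, due to Buck and Kl\"uppelberg.
\end{abstract}

\section{Introduction}\label{s1}

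Infections, rumours and failures spread along networks that are rarely observed themselves. What can be recorded is a \emph{cascade} or \emph{trace}, the list of times at which the nodes were reached. Network inference is the problem of recovering the edges from several cascades (e.g.\ \cite{GLK}, \cite{GBS}, \cite{NS}).

We study the continuous-time model of \cite{GLK} and \cite{GBS}. A cascade with source $s$ on the node set $V=\{1,\dots,n\}$ is given by
\begin{equation}\label{model}
T_s=0,\qquad T_v=\bigwedge_{u\in\pa(v)}(T_u+W_{uv}),\quad v\ne s,
\end{equation}
with independent positive delays $W_{uv}$ and parent sets $\pa(v)$ of size at most $\Delta$. In the \emph{standard model} the graph is undirected and the delays are standard exponential.

Abrahao, Chierichetti, Kleinberg and Panconesi \cite{ACKP} introduced the \emph{trace complexity}, the number of cascades required for exact recovery. For the standard model with uniformly distributed sources they proved that it lies between $\Omega(n\Delta/\log^2\Delta)$ and $O(n\Delta\log n)$, and that $O(\Delta^9\log^2\Delta\,\log n)$ cascades suffice if the graph is connected. For directed networks, \cite{DGSS} obtains $O(\Delta^3\log n)$ under eigenvalue and incoherence conditions on the expected Hessian of the log-likelihood, and $O(\Delta^2\log n)$ if the sample Hessian satisfies them. These conditions depend on the unknown network and on the sources. The open problem \cite{GSS} therefore asks whether an active choice of the sources can achieve $o(\Delta^3\log n)$. In \cite{PH} a lower bound $\Omega(\Delta\log n)$ is proved for a two-layer model, and it is asked whether $O(\Delta\log n)$ is attainable in continuous time, as it is in discrete time under a restricted eigenvalue condition (\cite{PAH}). More recent work estimates coarser features of the graph from few cascades (\cite{MS}, \cite{DMT}). We know of no improvement of the worst-case bounds in \cite{ACKP}.

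We determine the trace complexity of the standard model up to absolute constants. By Theorem~\ref{main}, for all $3\le\Delta\le n-1$ it is of order
\begin{equation}\label{answer}
\frac{\Delta^2\log n}{\log\Delta}\quad\text{for connected graphs}\qquad\text{and}\qquad\frac{n\Delta\log n}{\log\Delta}\quad\text{for all graphs.}
\end{equation}
Thus $O(\Delta\log n)$ cannot be attained in the worst case. For connected graphs the upper bound holds however the sources are chosen, and for $\Delta\le n^{1/3}$ no active choice improves its order. This settles the question of \cite{GSS} for the standard model. For directed networks with unknown rates and exponential or power-law delays, Theorem~\ref{poly} gives $O(\Delta^2\log n)$ in polynomial time without incoherence. It applies to every choice of sources under which each edge has a chance to transmit in a fixed fraction of the cascades.

Note that $U_v=e^{-T_v}$ solves a max-linear system with one-sided noise. For such systems on acyclic graphs, with noise $\eps_k\ge1$ at the nodes, Buck and Kl\"uppelberg (\cite{BK}, Theorem~3.12 and Lemma~5.4) showed that
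\begin{equation}\label{BKeq}
\P(U_v/U_u\le b_{uv}x)\sim c\,\P\Big(\prod_{k\in S_p}\eps_k\le x\Big),\quad x\downarrow1.
\end{equation}
Here $b_{uv}$ is the left endpoint of the ratio, and $S_p$ is the set of nodes after $u$ on the unique critical path $p$ from $u$ to $v$. So near the endpoint only the noise on one path matters. The exponents of regular variation add along this path, and the rest of the network contributes a constant factor. We cannot apply \eqref{BKeq} itself, since our graphs have cycles and the constant depends on the graph. As in \cite{BK}, we look near the left endpoint, but at the fixed time scale $1/\Delta$, where our bounds are uniform in the graph. At that scale single edges dominate all longer paths, and the effect of one infection can be separated from the rest of the network at constant cost. This gives the factor $\Delta^2$ in \eqref{answer}. Moreover, halving the noise on $k$ edges of a critical path costs a factor of at most $2^k$. This gives the factor $1/\log\Delta$.

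Section~\ref{s2} fixes the model, and section~\ref{s3} contains the probabilistic results. In section~\ref{s4} we analyse the maximum likelihood estimator and the polynomial-time estimator. Section~\ref{s5} gives the lower bounds and the main theorem. The proofs are collected in three appendices.

We write $x\wedge y$ for the minimum, $\one$ for an indicator and $A\ominus A'$ for the symmetric difference of sets. Logarithms are natural, and $c,C$ denote positive absolute constants which may change between occurrences. Paths are self-avoiding, and the \emph{weight} of a path is the sum of its delays. We write $\E_s$ when the source $s$ is to be displayed.

\section{Preliminaries --- Continuous-time cascades}\label{s2}

Consider a directed graph on $V$, possibly with cycles, in which every node has at most $\Delta$ parents. Each edge $u\to v$ has a rate $a_{uv}\in(0,1]$, and $a_{uv}=0$ for all other pairs. Let $\varphi:\mathbb R\to[0,1]$ be a known measurable kernel which vanishes on $(-\infty,\tau]$ for some $\tau\ge0$. The delays are independent with
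\[
\P(W_{uv}>t)=\exp\Big(-a_{uv}\int_0^t\varphi(x)\,dx\Big),\quad t\ge0.
\]
They take values in $(\tau,\infty]$. Let $D(u,v)$ be the least weight of a path from $u$ to $v$, with $D(u,u)=0$; this is the min-plus Kleene star of $(W_{uv})$. A path attaining it is called \emph{critical}. The solution of \eqref{model} is $T_v=D(s,v)$. Node $v$ is \emph{infected} from time $T_v$ on, and $(\cF_t)$ is the history of the infections.

In the standard model on an undirected graph $G$, the set $\pa(v)$ consists of the neighbours of $v$, all rates equal $1$, and $\varphi=\one_{(0,\infty)}$. For $A\subseteq V$ we put
\[
h_A(t):=|\{u\in A:T_u\le t\}|\qquad\text{and}\qquad h_v:=h_{\pa(v)}.
\]
The infected set is then a Markov chain in which an uninfected node $v$ becomes infected at rate $h_v(t)$. We use two further constructions of this chain. In the first, each undirected edge carries one standard exponential weight, which serves for both directions. In the second, due to \cite{Harris}, each ordered pair of neighbours $(u,v)$ carries an independent Poisson process of \emph{arrows} with rate one, and an arrow infects $v$ if $u$ is infected at that time.

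We observe $m$ cascades with sources $s_1,\dots,s_m$, each generated from fresh delays. A superscript $i$ refers to the $i$-th cascade. By \emph{arbitrary sources} we mean that $s_i$ may be any randomized function of the first $i-1$ cascades.

\begin{definition}
The \emph{trace complexity} $m_{\rm conn}(n,\Delta)$ is the least $m$ for which there is an estimator with the following property. For every connected graph $G$ on $V$ with degrees at most $\Delta$, given $m$ cascades of the standard model with independent uniform sources, it returns $G$ with probability at least $2/3$. We define $m_{\rm all}(n,\Delta)$ in the same way without requiring connectivity.
\end{definition}

\section{Cascades near the left endpoint of the noise}\label{s3}

We begin with elementary bounds which express, uniformly in the graph, that exponents add along a path. The proofs for this section are in Appendix~\ref{A}.

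\begin{lemma}\label{paths}
\begin{enumerate}
\item[(a)] If $\P(W_{xy}\le t)\le\eps\le1/(2\Delta)$ for all edges $x\to y$, then $\P(D(u,w)\le t)\le2\eps$ for all $u\ne w$.
\item[(b)] In the standard model, the probability that some path with $\ell$ edges starting at $w$ has weight at most $R$ is at most $(\Delta R)^\ell/\ell!$.
\item[(c)] In the standard model, the ball $B(w,R):=\{y:D(w,y)\le R\}$ satisfies $\E|B(w,R)|\le e^{\Delta R}$ and $\E|B(w,R)|^2\le2e^{2\Delta R}$.
\end{enumerate}
\end{lemma}

For the rest of this section we consider the standard model with degree bound $\Delta\ge3$, and we set
\[
\delta:=\frac1{50\Delta}\qquad\text{and}\qquad r:=\delta\log\Delta.
\]
Our first theorem says that a cascade from one source cannot reach a large set all at once, whatever the graph and however distant the source.

\begin{theorem}\label{front}
Let $S$ be a set of at most $2\Delta$ nodes which meets the component of $s$, and let $T_S:=\bigwedge_{w\in S}T_w$. Then
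\[
\E_s\,|\{w\in S:T_w<T_S+r\}|\le7\Delta^{3/4}.
\]
\end{theorem}

An infection of $u$ reveals most about a possible edge to $v$ when $v$ has few infected neighbours. This motivates the next definition.

\begin{definition}
For $u\ne v$ the \emph{information weight} of $(u,v)$ under the source $s$ is
\[
J_{uv}(s):=\delta\,\one_{\{s=u\}}+\delta\,\E_s\int_0^{T_u\wedge T_v}\frac{h_u(t)}{1+h_v(t+\delta)}\,dt.
\]
\end{definition}

One orientation of a pair may have weight zero. Theorem~\ref{front} gives a lower bound for the sum of the two.

\begin{corollary}\label{weight}
If $G$ is connected, then for all $s$ and all $u\ne v$, adjacent or not,
\[
J_{uv}(s)+J_{vu}(s)\ge\frac{\delta^2\log\Delta}{30}.
\]
\end{corollary}

Now let $A\subseteq V\setminus\{v\}$ with $|A|\le\Delta$ be a candidate for $\pa(v)$. We measure its error by the Hellinger distance between the intensities,
\[
\cH_v(A):=\int_0^{T_v}\big(\sqrt{h_A(t)}-\sqrt{h_v(t)}\big)^2\,dt.
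\]
The obstacle to recovery is that false neighbours might imitate missing ones, which is what incoherence conditions exclude by assumption. The following theorem shows that every wrong node contributes its own weight.

\begin{theorem}\label{hell}
If $G$ is connected, then for all $s$, $v$ and $A$ as above,
\[
\E_s\big[\cH_v(A)\wedge1\big]\ge\frac1{515}\sum_{u\in A\ominus\pa(v)}J_{uv}(s).
\]
\end{theorem}

\section{Estimation of the network}\label{s4}

We treat two settings: the standard model, and directed networks with unknown rates. The proofs are in Appendix~\ref{B}.

\subsection{Maximum likelihood in the standard model}

As in \cite{ACKP} and \cite{GBS}, the likelihood factorizes over the nodes. For one cascade let $L_s(A):=1$ and
\[
L_v(A):=h_A(T_v-)\exp\Big(-\int_0^{T_v}h_A(t)\,dt\Big),\quad v\ne s.
\]
Let $\hat G$ maximize $L(G'):=\prod_{i=1}^m\prod_{v\in V}L_v^i(\pa_{G'}(v))$ over all undirected graphs $G'$ with degrees at most $\Delta$. We maximize jointly rather than node by node, because Corollary~\ref{weight} does not say which endpoint of a pair carries the information.

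\begin{theorem}\label{mle}
Consider the standard model on a connected graph $G$ with degree bound $\Delta\ge3$ and arbitrary sources. If $\eta\in(0,1)$ and
\[
m\ge C\,\frac{\Delta^2}{\log\Delta}\,\log\frac n\eta,
\]
then $\hat G=G$ with probability at least $1-\eta$.
\end{theorem}

\subsection{Directed networks with unknown rates in polynomial time}

We return to the general model and observe each cascade up to a finite time $\tm$. Put
\[
x_{wv}(t):=\varphi(t-T_w)\,\one_{\{t\le T_v\wedge\tm\}}\qquad\text{and}\qquad\lambda_v:=\sum_{w\ne v}a_{wv}x_{wv},
\]
where $\varphi(-\infty)=0$. Then $\lambda_v\le\Delta$ is the intensity of the infection of $v$. Let $N_v$ be the unit mass at $T_v$ if $T_v\le\tm$, and the zero measure otherwise. We identify a function with the measure that has it as Lebesgue density.

\begin{definition}
A cascade \emph{exposes} the pair $(u,v)$ if $T_u+\tau<T_v\wedge\tm$. We denote by $K_{uv}$ the number of observed cascades which expose $(u,v)$.
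\end{definition}

The likelihood of a cascade which does not expose $(u,v)$ does not depend on $a_{uv}$, so some exposure is necessary. Fix an accuracy $\beta\in(0,1]$ and an exposure level $\rho\in(0,1]$. Set
\[
\gamma:=\frac{\beta\rho}{68\Delta},\qquad\Phi(t):=\int_\tau^{\tau+t}\varphi(x)\,dx,\qquad
\langle\mu,\nu\rangle:=\iint\one_{\{\tau<t'-t\le\tau+\gamma\}}\,\mu(dt)\,\nu(dt').
\]
The bracket of two signed measures sees only time lags within $\gamma$ of the left endpoint $\tau$.

\begin{algorithm}[ht]
\caption{Least squares with a correction at the left endpoint}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $m$ cascades and the parameters $\Delta,\beta,\rho$
\ENSURE Estimated rates $\tilde a_{uv}$ and an estimated edge set
\STATE For each $v$ let $(\hat a_{wv})_{w\ne v}$ minimize
\[
\sum_{i=1}^m\Big(\int\Big(\sum_wb_wx^i_{wv}\Big)^2dt-2\int\sum_wb_wx_{wv}^i\,dN_v^i\Big)
\]
over $b\in[0,1]^{V\setminus\{v\}}$ with $\sum_wb_w\le\Delta$.
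\STATE Form the residuals $\hat M_v^i:=N_v^i-\sum_w\hat a_{wv}x^i_{wv}$.
\STATE For each pair $u\ne v$ with $K_{uv}\ge\rho m$ set, with the fraction read as $0$ if $Z_{uv}=0$,
\[
Z_{uv}:=\sum_{i=1}^m\langle N^i_u,x^i_{uv}\rangle,\qquad\tilde a_{uv}:=\hat a_{uv}+\frac{\sum_{i=1}^m\langle\hat M^i_u,\hat M^i_v\rangle}{Z_{uv}}.
\]
\STATE \textbf{return} these $\tilde a_{uv}$ and the pairs with $\tilde a_{uv}>3\beta/2$
\end{algorithmic}
\end{algorithm}

Once the integrals of the kernel are evaluated, Algorithm~\ref{alg} consists of $n$ convex quadratic programs and polynomially many arithmetic operations. It suffices to solve the programs up to additive error $1$. The contrast in line~1 is the usual one for counting processes (e.g.\ \cite{HRR}). Line~3 is a one-step correction in the spirit of \cite{ZZ}, and products of residuals have been used to test local independence in \cite{CPH}. Here no Gram matrix has to be inverted, because Lemma~\ref{paths}(a) makes the off-diagonal terms small at lags close to $\tau$.

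\begin{theorem}\label{poly}
Consider the general model with arbitrary sources, and assume $\tm>\tau+\gamma$ and $\Phi(\gamma)>0$. If $\eta\in(0,1)$ and
\begin{equation}\label{msize}
m\ge\frac{C\log(n/\eta)}{\beta^2\rho^2\,\Phi(\gamma)^2},
\end{equation}
then with probability at least $1-\eta$ we have $|\tilde a_{uv}-a_{uv}|\le\beta$ for all pairs with $K_{uv}\ge\rho m$. On this event Algorithm~\ref{alg} returns no false edge, and it returns every edge with $a_{uv}\ge3\beta$ and $K_{uv}\ge\rho m$.
\end{theorem}

\begin{example}
Fix $\beta$, $\rho$ and the kernel. If $\Phi(t)$ is of order $t^\alpha$ as $t\downarrow0$, then \eqref{msize} asks for $O(\Delta^{2\alpha}\log(n/\eta))$ cascades. The exponential kernel has $\Phi(t)=t$, and the power-law kernel $\varphi(t)=t^{-1}\one_{\{t>1\}}$ has $\Phi(t)=\log(1+t)$. Both give $\Delta^2$. The Rayleigh kernel, which is linear on the observation window, has $\alpha=2$ and gives $\Delta^4$. For this kernel we remove the incoherence condition of \cite{DGSS}, but with a larger exponent.
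\end{example}

\begin{remark}
For rates bounded away from zero, the eigenvalue condition of \cite{DGSS} already implies exposure. Indeed, the diagonal entry of their Hessian for a parent $u$ of $v$ is
\[
\E\Big[\frac{x_{uv}(T_v)^2}{\lambda_v(T_v)^2}\,\one_{\{0<T_v\le\tm\}}\Big]\le a_{uv}^{-2}\,\P\big((u,v)\text{ is exposed}\big).
\]
\end{remark}

On connected undirected graphs no assumption on exposure is needed.

\begin{corollary}\label{polycor}
In the standard model with arbitrary sources, a connected graph can be recovered with probability at least $1-\eta$ in polynomial time from $O(\Delta^2\log(n/\eta))$ cascades.
\end{corollary}

\section{Lower bounds and the trace complexity}\label{s5}

The lower bounds use the hard pair of \cite{ACKP}, a clique with or without one edge. We hide the missing edge in one of many blocks and bound the Kullback--Leibler divergence sharply. The proofs are in Appendix~\ref{C}.

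\begin{theorem}\label{lower}
Let $3\le\Delta\le n-1$. Then
\[
m_{\rm conn}(n,\Delta)\ge c\,\frac{\Delta^2\log n}{\log\Delta}\qquad\text{and}\qquad m_{\rm all}(n,\Delta)\ge c\,\frac{n\Delta\log n}{\log\Delta}.
\]
If $\Delta\le n^{1/3}$, the first bound also holds for procedures which choose the sources adaptively.
\end{theorem}

Together with Theorem~\ref{mle} this yields our main result.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for all $3\le\Delta\le n-1$,
\[
c\,\frac{\Delta^2\log n}{\log\Delta}\le m_{\rm conn}(n,\Delta)\le C\,\frac{\Delta^2\log n}{\log\Delta},\qquad
c\,\frac{n\Delta\log n}{\log\Delta}\le m_{\rm all}(n,\Delta)\le C\,\frac{n\Delta\log n}{\log\Delta}.
\]
In particular, the trace complexity of the class of all graphs on $n$ nodes is of order $n^2$.
\end{theorem}

\begin{remark}
The First-Edge algorithm of \cite{ACKP} reads only the first two nodes of each cascade and uses $O(n\Delta\log n)$ cascades. Theorem~\ref{main} shows that the rest of the cascade improves this bound by a factor of order exactly $\log\Delta$. The same factor separates Corollary~\ref{polycor} from Theorem~\ref{mle}. We do not know whether it can be gained in polynomial time.
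\end{remark}

\appendix
\section{Proofs of Section~3}\label{A}

\pf{Lemma~\ref{paths}}
(a) A path from $u$ to $w$ with $\ell$ edges is determined by $\ell-1$ successive choices of a parent, starting at $w$. Its weight is at most $t$ only if each of its delays is. So the probability is at most $\sum_{\ell\ge1}\Delta^{\ell-1}\eps^\ell\le2\eps$.

(b) There are at most $\Delta^\ell$ such paths. The delays on each have a joint density bounded by $1$, and the relevant simplex has volume $R^\ell/\ell!$.

(c) The process $|B(w,t)|$ counts the infected nodes in a cascade with source $w$, so it jumps at rate at most $\Delta|B(w,t)|$. It is therefore dominated by a Yule process of rate $\Delta$, whose value at time $R$ is geometric with mean $e^{\Delta R}$.\halmos

\pf{Theorem~\ref{front}}
We modify the weights along a critical path, a type of argument that goes back to \cite{vdBK}. Use one weight $\omega(e)$ per undirected edge. Almost surely all critical paths are unique. Put
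\[
R:=2r,\qquad x:=\Delta R=\tfrac1{25}\log\Delta,\qquad\ell:=\lceil e^2x\rceil.
\]
Call $w\in S$ \emph{early} if $T_w<T_S+r$, and \emph{fast} if some path with $\ell$ edges starting at $w$ has weight at most $R$. Let $w^*$ be the first infected node of $S$, with ties broken by label.

By Lemma~\ref{paths}(c), the expected number of nodes with $T_w<R$ is at most $e^x\le\Delta^{3/4}$. By Lemma~\ref{paths}(b), the expected number of fast nodes in $S$ is at most
\[
2\Delta(ex/\ell)^\ell\le2\Delta e^{-\ell}\le2\Delta^{1-e^2/25}\le2\Delta^{3/4}.
\]

Now let $w$ be early with $T_w\ge R$. List the edges of the critical path from $s$ to $w$ backwards from $w$ as $e_1,e_2,\dots$, and let $k$ be the least index with $\omega(e_1)+\dots+\omega(e_k)\ge R$. If $w$ is not fast, then $k\le\ell$. Let $\Omega_{w,k}$ be the set of configurations with unique critical paths in which $w$ is early, $T_w\ge R$, and this index equals $k$. For $\omega\in\Omega_{w,k}$ define
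\[
\omega'(e_j):=\tfrac12\omega(e_j)\quad(j<k),\qquad\omega'(e_k):=\omega(e_k)-\tfrac12\Big(R-\sum_{j<k}\omega(e_j)\Big),
\]
and leave all other weights unchanged. Note that $\omega(e_k)/2\le\omega'(e_k)\le\omega(e_k)$. Primes refer to the configuration $\omega'$.

The reductions add up to $R/2=r$, and they all lie on the critical path to $w$. So this path is still the unique critical path to $w$, and $T'_w=T_w-r<T_S$. In particular, $\omega'$ determines $e_1,\dots,e_k$. For a given path the map $\omega\mapsto\omega'$ is affine and triangular with determinant $2^{-(k-1)}$. Hence it is injective on $\Omega_{w,k}$. The joint density of the weights is at least as large at $\omega'$ as at $\omega$, so the image $\Omega'_{w,k}$ satisfies
\begin{equation}\label{jac}
\P(\Omega_{w,k})\le2^{k-1}\,\P(\Omega'_{w,k}).
\end{equation}

Let $y:=w^*(\omega')$. Then $T'_y\le T'_w<T_S\le T_y$, so an $\omega'$-critical path from $s$ to $y$ contains some $e_j$ with $j\le k$. Let $z$ be the endpoint of $e_j$ that is nearer to $w$ on the path to $w$. Since $z$ lies on both critical paths,
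\[
D'(z,y)=T'_y-T'_z\le T'_w-T'_z=D'(z,w)=\tfrac12\sum_{i<j}\omega(e_i)<r.
\]
Thus $\Omega'_{w,k}\subseteq\{w\in B(w^*,R)\}$. We sum \eqref{jac} over $w\in S$ and $k\le\ell$ and apply Lemma~\ref{paths}(c):
\[
\sum_{w,k}\P(\Omega_{w,k})\le2^\ell\,\E|B(w^*,R)|\le2^\ell\Big(\sum_{y\in S}\E|B(y,R)|^2\Big)^{1/2}\le4\sqrt\Delta\,e^{(1+e^2\log2)x}\le4\Delta^{3/4}.
\]
The last step uses $1+e^2\log2<25/4$. The three contributions add up to $7\Delta^{3/4}$.\halmos

\pf{Corollary~\ref{weight}}
If $s\in\{u,v\}$, the sum is at least $\delta$, which suffices. Otherwise let $S:=(\pa(u)\cup\pa(v))\setminus\{u,v\}$, and let $T^-$ denote the infection times in the graph with $u$ and $v$ removed. Since $G$ is connected, $t_0:=\bigwedge_{w\in S}T^-_w$ is finite. Let $K$ be the number of $w\in S$ with $T_w^-<t_0+r$.

The time $T_u\wedge T_v$ is the minimum of $T^-_w+W_{wy}$ over all edges from $w\in S$ to $y\in\{u,v\}$, and these delays are independent of $T^-$. It is at least $t_0+r$ if the at most $2K$ such edges with $T_w^-<t_0+r$ all have delay at least $r$. By Jensen's inequality and Theorem~\ref{front},
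\[
\P(T_u\wedge T_v\ge t_0+r)\ge e^{-2r\E K}\ge\exp\big(-0.28\,\Delta^{-1/4}\log\Delta\big)\ge\tfrac12,
\]
because $\Delta^{-1/4}\log\Delta\le4/e$.

The function $H:=h_u+h_v$ takes values in $[1,2\Delta]$ on $[t_0,\infty)$. There the two integrands in $J_{uv}(s)+J_{vu}(s)$ add up to at least $H(t)/(2H(t+\delta))$. Moreover,
\[
\int_{t_0}^{t_0+r}\log\frac{H(t+\delta)}{H(t)}\,dt=\int_{t_0+r}^{t_0+r+\delta}\log H\,dt-\int_{t_0}^{t_0+\delta}\log H\,dt\le\delta\log(2\Delta)\le2r.
\]
Jensen's inequality gives $\int_{t_0}^{t_0+r}H(t)/H(t+\delta)\,dt\ge re^{-2}$. Hence $J_{uv}(s)+J_{vu}(s)\ge\delta r/(4e^2)$, and $4e^2<30$.\halmos

\medskip
For Theorem~\ref{hell} we need an inequality for Bernoulli sums.

\begin{lemma}\label{bern}
Let $\xi$ and $\xi'$ be independent. Assume that each is a non-negative integer constant plus a finite sum of independent Bernoulli variables with success probabilities at most $1/2$. Let $q$ and $q'$ be the respective sums of these probabilities. Then
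\[
\E\big(\sqrt\xi-\sqrt{\xi'}\big)^2\ge\frac{q+q'}{64}\;\E\frac1{1+\xi}.
\]
\end{lemma}

\begin{proof}
Let $\mu:=\E\xi$ and $\mu':=\E\xi'$, and let $F$ be the left-hand side. For a Bernoulli summand $\zeta$ of $\xi$ with success probability $p$, Jensen's inequality gives
\[
\operatorname{Cov}(\sqrt\xi,\zeta)=p(1-p)\,\E\big[\sqrt{\xi-\zeta+1}-\sqrt{\xi-\zeta}\big]\ge\frac{p(1-p)}{2\sqrt{1+\mu}}.
\]
By Bessel's inequality $\operatorname{Var}\sqrt\xi\ge q/(8(1+\mu))$, and likewise for $\xi'$. If $1+\mu'\le4(1+\mu)$, independence yields
\[
F\ge\operatorname{Var}\sqrt\xi+\operatorname{Var}\sqrt{\xi'}\ge\frac{q+q'}{32(1+\mu)}.
\]
Otherwise $\mu'>4\mu$, and the triangle inequality in $L^2$ gives the stronger bound $F\ge(\sqrt{\mu'}-\sqrt\mu)^2\ge\mu'/4\ge(q+q')/5$. Finally,
\[
\E\frac1{1+\xi}=\int_0^1\E z^\xi\,dz\le\int_0^1e^{-\mu(1-z)}\,dz\le\frac2{1+\mu}.\qedhere
\]
\end{proof}

\pf{Theorem~\ref{hell}}
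Write $Q:=A\ominus\pa(v)$ and $\cH:=\cH_v(A)$. Define
\[
f(t):=\one_{\{t<T_v\}}\big(\sqrt{h_A(t)}-\sqrt{h_v(t)}\big)^2,\qquad g(t):=\delta\sum_{u\in Q}\one_{\{t<T_u\wedge T_v\}}\frac{h_u(t)}{1+h_v(t+\delta)}.
\]
Then $\cH=\int_0^\infty f\,dt$ and $\sum_{u\in Q}J_{uv}(s)=\delta\one_{\{s\in Q\}}+\E\int_0^\infty g\,dt$. We first show that
\begin{equation}\label{local}
\E[f(t+\delta)\mid\cF_t]\ge\tfrac1{256}\,\E[g(t)\mid\cF_t],\quad t\ge0.
\end{equation}

Condition on $\cF_t$, let $I$ be the infected set at time $t$, and assume $v\notin I$, since otherwise $g(t)=0$. Use the arrow construction on $(t,t+\delta]$. Call $u\in Q\setminus I$ \emph{quiet} if no arrow leaves $u$ and no arrow enters $u$ from $V\setminus I$. The set $U$ of quiet nodes does not depend on the arrows from $I$ into $Q\setminus I$. Let $\mathcal G$ record $\cF_t$, the set $U$, and all arrows except those from $I$ into $U$.

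Quiet nodes infect nobody during the interval. So the states of all nodes outside $U$ at time $t+\delta$, including that of $v$, are $\mathcal G$-measurable. Given $\mathcal G$, the nodes $u\in U$ are infected by time $t+\delta$ independently, with probabilities
\[
p_u=1-e^{-\delta h_u(t)}\in\big[\tfrac12\delta h_u(t),\tfrac1{50}\big].
\]
Each of them belongs to exactly one of $\pa(v)$ and $A$. Hence Lemma~\ref{bern} applies, given $\mathcal G$, to $\xi=h_v(t+\delta)$ and $\xi'=h_A(t+\delta)$. Averaging over $\mathcal G$ we obtain
\[
\E[f(t+\delta)\mid\cF_t]\ge\frac1{64}\sum_{u\in Q\setminus I}p_u\,\E\Big[\frac{\one_{\{u\in U,\ T_v>t+\delta\}}}{1+h_v(t+\delta)}\,\Big|\,\cF_t\Big].
\]
The indicator equals one if no arrow leaves $u$, enters $u$ or enters $v$. This event has probability at least $e^{-3\Delta\delta}\ge1/2$. Conditioning on it amounts to deleting these arrows, which cannot increase $h_v(t+\delta)$. So the last expectation is at least $\frac12\E[(1+h_v(t+\delta))^{-1}\mid\cF_t]$, and \eqref{local} follows.

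Let $\sigma:=\inf\{t:\int_0^tf\ge1\}$, which is a stopping time. Since $f\le\Delta$, we have $\int_0^{\sigma+\delta}f\,dt\le2(\cH\wedge1)$. By \eqref{local} and Fubini's theorem,
\[
\E\int_0^\sigma g(t)\,dt\le256\,\E\int_0^\sigma f(t+\delta)\,dt\le512\,\E[\cH\wedge1].
\]
Since $h_u(t)\one_{\{t<T_u\}}$ is the intensity of the infection of $u$,
\[
\E\int_\sigma^\infty g(t)\,dt\le\delta\sum_{u\in Q}\P(\sigma<T_u<\infty)\le2\Delta\delta\,\P(\cH\ge1)\le\E[\cH\wedge1].
\]
Finally, let $s\in Q$. With probability at least $1/2$ no arrow leaves $s$ during $(0,\delta]$, and then $f=1$ on this interval. Hence $\delta\one_{\{s\in Q\}}\le2\,\E[\cH\wedge1]$. Adding the three bounds completes the proof.\halmos

\section{Proofs of Section~4}\label{B}

\pf{Theorem~\ref{mle}}
We pass from Hellinger distances to likelihoods in the usual way (cf.\ \cite{vdG}). For one cascade let $\ell_v(A):=L_v(A)/L_v(\pa(v))$. Put $\psi(t):=(h_A(t-)/h_v(t-))^{1/2}$ if $h_v(t-)>0$, and $\psi(t):=1$ otherwise. For $v\ne s$,
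\[
\ell_v(A)^{1/2}e^{\cH_v(A)/2}=\psi(T_v)\exp\Big(-\int_0^{T_v}(\psi-1)h_v\,dt\Big).
\]
This is the terminal value of a stochastic exponential, a non-negative local martingale started at $1$ (see \cite{ABGK}, Chapter~II). So its expectation is at most $1$. We use the Cauchy--Schwarz inequality, the bound $e^{-y/2}\le1-(y\wedge1)/3$ for $y\ge0$, and Theorem~\ref{hell}. With $c_0:=1/3090$ and $Q:=A\ominus\pa(v)$ they give
\[
\E_s\,\ell_v(A)^{1/4}\le\big(\E_s\,e^{-\cH_v(A)/2}\big)^{1/2}\le\exp\Big(-c_0\sum_{u\in Q}J_{uv}(s)\Big).
\]
For $v=s$ all three terms equal $1$. By successive conditioning,
\[
\E\prod_{i=1}^m\Big[\ell_v^i(A)^{1/4}\exp\Big(c_0\sum_{u\in Q}J_{uv}(s_i)\Big)\Big]\le1
\]
for arbitrary sources. By Markov's inequality, the bound
\begin{equation}\label{llr}
\frac14\sum_{i=1}^m\log\ell_v^i(A)\le\sum_{u\in Q}\Big(\log\frac{2n^2}\eta-c_0\sum_{i=1}^mJ_{uv}(s_i)\Big)
\end{equation}
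fails with probability at most $(\eta/(2n^2))^{|Q|}$, and it is trivial for $Q=\emptyset$. For each $v$ there are at most $n^k$ sets $A$ with $|Q|=k$. So \eqref{llr} holds for all $v$ and $A$ outside an event of probability at most $n\sum_{k\ge1}(\eta/(2n))^k\le\eta$.

Let $G'\ne G$ have degrees at most $\Delta$, and sum \eqref{llr} over $v$ with $A=\pa_{G'}(v)$. Every pair on which the graphs differ occurs in both orientations. Corollary~\ref{weight} gives
\[
\frac14\log\frac{L(G')}{L(G)}\le|E(G')\ominus E(G)|\,\Big(2\log\frac{2n^2}\eta-\frac{c_0\,m\,\delta^2\log\Delta}{30}\Big),
\]
which is negative if $C$ is large enough.\halmos

\medskip
We turn to the general model. Put $\eps:=\Phi(\gamma)$, so that $\eps\le\gamma\le1/(68\Delta)$ and $\P(W_{xy}\le\tau+\gamma)\le\eps$ for every edge. Let $M_v:=N_v-\lambda_v$. For $u\ne v$ and $w\ne v$ define
\[
\Gamma_{uwv}:=\langle M_u,x_{wv}\rangle-\one_{\{w=u\}}\langle N_u,x_{uv}\rangle.
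\]
Part (b) of the next lemma takes the place of an incoherence condition.

\begin{lemma}\label{resp}
For every source the following hold.
\begin{enumerate}
\item[(a)] The total variation norm of $M_u$ satisfies $\E\exp(\|M_u\|/2)\le4$.
\item[(b)] $|\Gamma_{uuv}|\le\Delta\gamma\eps$, and $|\E\,\Gamma_{uwv}|\le8\gamma\eps$ for $w\ne u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T^\circ=(T^\circ_y)_{y\ne u}$ be the infection times after deleting all edges leaving $u$. They depend only on edges not incident to $u$, and
\begin{equation}\label{split}
T_y=T^\circ_y\wedge\big(T_u+D(u,y)\big),\quad y\ne u.
\end{equation}
If $u\ne s$, then $T_u=\bigwedge_y(T_y^\circ+W_{yu})$. So given $T^\circ$, the time $T_u$ has hazard rate $\sum_ya_{yu}\varphi(t-T^\circ_y)$. By \eqref{split} this equals $\lambda_u(t)$ for $t\le T_u\wedge\tm$.

(a) It follows that $\int\lambda_u\,dt$ is stochastically dominated by a standard exponential variable; for $u=s$ it vanishes. As $\|M_u\|\le1+\int\lambda_u\,dt$, the expectation is at most $2\sqrt e\le4$.

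(b) Let $F(t):=\int_{t+\tau}^{t+\tau+\gamma}x_{wv}(t')\,dt'$. For $w=u$ we have $\Gamma_{uuv}=-\int F\lambda_u\,dt$. The integrand vanishes unless $T_u-\gamma<t\le T_u$, and there $F\le\eps$ and $\lambda_u\le\Delta$. This proves the first bound.

Now let $w\ne u$, and define $F^\circ$ like $F$ with $T^\circ$ in place of $T$. Then $\E\int F^\circ dM_u=0$. For $u\ne s$ this follows by conditioning on $T^\circ$, and for $u=s$ we have $F^\circ=0$. Hence $\E\,\Gamma_{uwv}=\E\int(F-F^\circ)\,dM_u$.

If $F(t)\ne F^\circ(t)$, then some $y\in\{v,w\}$ satisfies $T_y<T^\circ_y$ and $T_y\le t+\tau+\gamma$. By \eqref{split}, $T_y>T_u+\tau$, so $t>T_u-\gamma$. The measure $M_u$ has no mass above $T_u$, and its variation on $(T_u-\gamma,T_u]$ is at most $1+\Delta\gamma\le2$. Since $|F-F^\circ|\le\gamma$,
\begin{equation}\label{gam}
|\E\,\Gamma_{uwv}|\le2\gamma\sum_{y\in\{v,w\}}\P\big(T_y<T_y^\circ,\ T_y\le T_u+\tau+\gamma\big).
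\end{equation}
Let $I:=\{z:T_z<T_u\}$. For a fixed set $I_0$, the event $\{I=I_0,\,T_u<\infty\}$ depends only on the delays of edges which start in $I_0$. On the event in \eqref{gam}, a critical path to $y$ passes through $u$. Its part after $u$ has weight at most $\tau+\gamma$ and uses only edges which start outside $I$. Condition on $\{I=I_0,\,T_u<\infty\}$ and apply Lemma~\ref{paths}(a) to the edges which start outside $I_0$. This bounds each probability in \eqref{gam} by $2\eps$.
\end{proof}

\pf{Theorem~\ref{poly}}
Let $\E^i$ denote expectation given the first $i-1$ cascades and $s_i$. We use Bernstein's inequality for martingales in the following form. If $\xi^i$ is a function of the $i$-th cascade with $\E^i\exp(|\xi^i|/(2b))\le4$, and $1\le L\le m$, then with probability at least $1-2e^{-L}$,
\begin{equation}\label{bernstein}
\Big|\sum_{i=1}^m(\xi^i-\E^i\xi^i)\Big|\le bS,\qquad S:=C_1\sqrt{mL},
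\end{equation}
where $C_1\ge1$ is absolute. We take $L:=\log(10n^3/\eta)$ and apply \eqref{bernstein} to the following variables, for all admissible $u,v,w$:
\begin{enumerate}
\item[(i)] $\int x_{wv}\,dM_v$ and $\langle M_u,M_v\rangle$, with $b=1$;
\item[(ii)] $\langle x_{wu},M_v\rangle$, with $b=\gamma$;
\item[(iii)] $\Gamma_{uwv}$, with $b=\gamma$;
\item[(iv)] the indicator of $\{T_u+\tau<T_v\wedge\tm<T_u+\tau+\gamma\}$, with $b=1$.
\end{enumerate}
The variables in (i) and (ii) are integrals against $M_v$ of predictable processes which vanish at $0$ and are bounded by $b$. For $\langle M_u,M_v\rangle$ the integrand is $M_u([t-\tau-\gamma,t-\tau))\in[-\Delta\gamma,1]$. So these variables have mean zero and modulus at most $b\|M_v\|$. Also $|\Gamma_{uwv}|\le\gamma\|M_u\|$. The moment condition thus follows from Lemma~\ref{resp}(a). There are at most $5n^3$ sums, so with probability at least $1-\eta$ all of them satisfy \eqref{bernstein}. We work on this event and fix a pair with $K_{uv}\ge\rho m$.

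We first bound $Z_{uv}$ from below. The event in (iv) requires an observed infection of $v$ in $(T_u+\tau,T_u+\tau+\gamma)$, or one of $u$ in $(\tm-\tau-\gamma,\tm-\tau)\subset(0,\infty)$. The intensities are at most $\Delta$, so it has probability at most $2\Delta\gamma\le\rho/34$. By \eqref{msize} it occurs in at most $\rho m/34+S\le\rho m/2$ cascades. Every other cascade which exposes $(u,v)$ contributes exactly $\eps$ to $Z_{uv}$. Therefore
\begin{equation}\label{Z}
Z_{uv}\ge\eps\rho m/2.
\end{equation}

Next let $\theta_{wv}:=a_{wv}-\hat a_{wv}$ and $\chi_v:=\sum_w\theta_{wv}x_{wv}$. Then $|\theta_{wv}|\le1$, $\sum_w|\theta_{wv}|\le2\Delta$ and $\hat M_v=M_v+\chi_v$. The true rates are feasible in line~1 of Algorithm~\ref{alg}. Comparing the two values of the contrast, and allowing an optimization error of $1$, we find for every node $v$
\[
\sum_i\int(\chi^i_v)^2\,dt\le1-2\sum_w\theta_{wv}\sum_i\int x^i_{wv}\,dM^i_v\le5\Delta S.
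\]
By the Cauchy--Schwarz inequality, $|\sum_i\langle\chi_u^i,\chi_v^i\rangle|\le5\Delta\gamma S$.

Expanding the bracket in line~3 gives the identity
\[
Z_{uv}(\tilde a_{uv}-a_{uv})=\sum_i\Big(\langle M^i_u,M^i_v\rangle+\sum_w\theta_{wu}\langle x^i_{wu},M^i_v\rangle+\langle\chi^i_u,\chi^i_v\rangle+\sum_w\theta_{wv}\Gamma^i_{uwv}\Big).
\]
Summed over $i$, the first three terms are bounded in modulus by $S$, $2\Delta\gamma S$ and $5\Delta\gamma S$. By (iii) and Lemma~\ref{resp}(b), the fourth is bounded by $2\Delta\gamma S+17\Delta\gamma\eps m$. These bounds use only $|\theta_{wv}|\le1$ and $\sum_w|\theta_{wv}|\le2\Delta$ as far as the coefficients are concerned, so their dependence on the data is harmless. With \eqref{Z} and $\Delta\gamma=\beta\rho/68$ we conclude that
\[
|\tilde a_{uv}-a_{uv}|\le\frac{2S+\beta\rho\eps m/4}{\eps\rho m/2}=\frac\beta2+\frac{4C_1}{\eps\rho}\sqrt{\frac Lm}\le\beta,
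\]
provided that $C$ in \eqref{msize} is large enough. The statement on the edges follows.\halmos

\pf{Corollary~\ref{polycor}}
Take $\beta=1/3$, $\rho=1/2$ and $\tm=n\log(2nm/\eta)$. With probability at least $1-\eta/2$, all edges of a fixed spanning tree have weight below $\log(2nm/\eta)$ in all cascades. Then every node is always infected before $\tm$. Since ties have probability zero, $K_{uv}+K_{vu}=m$ for all $u\ne v$, so one orientation of each pair is exposed at least $\rho m$ times. Apply Theorem~\ref{poly} with $\eta/2$ and $\Phi(\gamma)=\gamma=1/(408\Delta)$, and forget the orientations of the returned edges.\halmos

\section{Proofs of Section~5}\label{C}

\pf{Theorem~\ref{lower}}
Let $k:=\Delta+1\ge4$ and choose $\lfloor n/k\rfloor$ disjoint blocks of $k$ nodes. In each block call two nodes \emph{ports} and the others \emph{inner}, and join all pairs except the pair of ports. For the bound on $m_{\rm all}$ this is the graph $G_0$. For the bound on $m_{\rm conn}$ we also join the second port of each block to the first port of the next, and attach the remaining nodes as a path to the second port of the last block. In both cases the degrees are at most $\Delta$.

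Let $\mathcal E$ be the set of edges between inner nodes. Then
\[
|\mathcal E|=\lfloor n/k\rfloor\,\frac{(k-2)(k-3)}2\ge\frac{n(k-3)}8.
\]
For $e\in\mathcal E$ let $G_e$ be $G_0$ without $e$; it is connected if $G_0$ is. Write $\P_0$ and $\P_e$ for the laws under these graphs.

We bound the divergence $\KL_s$ of $\P_e$ from $\P_0$ for one cascade with source $s$. Say that the cascade is at \emph{level} $j$ if $j$ nodes of the block of $e$ are infected. The infection rates under the two graphs differ only while exactly one endpoint of $e$ is infected. At level $j$ the other endpoint then has rate $j-1$ under $G_e$ and rate $j$ under $G_0$. By the likelihood formula, the divergence accrues during such times at rate
\[
(j-1)\log\frac{j-1}j+1\le\frac1j.
\]
In $G_e$ the block is a complete graph minus a matching. So level $j\in\{1,\dots,k-1\}$ is left at rate at least $j(k-j)-\min\{j,k-j\}\ge j(k-j)/2$. Let $\pi_j$ be the $\P_e$-probability that an endpoint of $e$ is among the first $j$ infected nodes of the block. Then
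\[
\KL_s\le\sum_{j=1}^{k-1}\frac{\pi_j}j\cdot\frac2{j(k-j)}.
\]
Suppose that $s\notin e$. The first infected node of the block is $s$ or a port, so it is not in $e$. While both endpoints are uninfected at level $i$, their total rate is $2i$. Thus the next infected node of the block lies in $e$ with probability at most $4/(k-i)$. This gives $\pi_j\le8j/k$ for $j\le k/2$, and for larger $j$ the same bound is trivial. For $s\in e$ we use $\pi_j\le1$. We obtain
\begin{equation}\label{kl}
\KL_s\le\frac{32}{k^2}\sum_{j=1}^{k-1}\frac1j\le\frac{64\log\Delta}{k^2}\quad(s\notin e),\qquad\KL_s\le\frac6k\quad(s\in e).
\end{equation}
For a uniform source, the divergence per cascade is therefore at most $76\log\Delta/k^2$ in the connected case. In the other case $\KL_s=0$ for sources outside the block, and the divergence per cascade is at most $76\log\Delta/(nk)$.

For every event $F$, the data processing inequality gives
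\begin{equation}\label{dp}
\KL(\P_e\,\|\,\P_0)\ge\P_e(F)\log\frac1{\P_0(F)}-\log2.
\end{equation}
Consider an estimator with success probability at least $2/3$, and let $F_e$ be the event that it returns $G_e$. These events are disjoint, so $\P_0(F_e)\le8/n$ for some $e$. For this $e$ the divergence of the $m$ cascades is at least $\frac23\log(n/8)-\log2$. This proves both bounds for $n$ above an absolute constant. For smaller $n$ they follow from $m\ge1$ by decreasing $c$.

For adaptive sources and connected graphs, let $F_e$ be the event that some source lies in $e$ or that $G_e$ is returned. Each node lies in at most $k-3$ edges of $\mathcal E$. Hence $\sum_e\P_0(F_e)\le1+m(k-3)$, and $\P_0(F_e)\le8(m+1)/n$ for some $e$. Halt the experiment as soon as a source in $e$ is requested, before that cascade is run. The event $F_e$ is determined by the halted experiment. By the chain rule and \eqref{kl}, this experiment has divergence at most $64m\log\Delta/k^2$. So \eqref{dp} yields
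\[
\frac{64\,m\log\Delta}{k^2}\ge\frac23\log\frac n{8(m+1)}-\log2.
\]
If $m+1\le n^{3/4}$, the claim follows as before. Otherwise it follows from $\Delta^2\log n\le n^{2/3}\log n\le Cn^{3/4}$.\halmos

\pf{Theorem~\ref{main}}
In view of Theorems~\ref{mle} and~\ref{lower}, only the upper bound on $m_{\rm all}$ remains. The nodes infected in a cascade form the component of its source. We apply the estimator of Theorem~\ref{mle} separately to every observed component with at least two nodes, and declare all other nodes isolated.

A component with $k\ge2$ nodes has the degree bound $\Delta_k:=\max\{3,k\wedge\Delta\}\le(2k)\wedge\Delta$. Since $x/\log x$ increases on $[3,\infty)$, we have $\Delta_k^2/\log\Delta_k\le2k\Delta/\log\Delta$. By Theorem~\ref{mle} with $\eta=n^{-2}$, there is an absolute $C_2$ such that $C_2k\Delta\log n/\log\Delta$ cascades in this component suffice to recover it with probability at least $1-n^{-2}$.

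The number of sources in the component is binomial with mean $mk/n$. Let $m\ge Cn\Delta\log n/\log\Delta$ with $C$ large enough. By Chernoff's bound the component then receives enough cascades with probability at least $1-n^{-2}$. There are at most $n/2$ such components, so the total error probability is at most $1/n\le1/4$.\halmos

\end{document}
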